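\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[marginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\supp}{supp}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}

\title{Skolem functions and a linear order do not imply Borel completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shelah proved that a countable theory with Skolem functions and an infinite linear order has continuum many countable models. We show that such a theory need not be Borel complete. In fact, every countable complete theory with trivial algebraic closure has a linearly ordered expansion with Skolem functions whose countable models are determined by the types they realize. The isomorphism relation of this expansion is Borel bireducible with equality of countable sets of reals.
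\end{abstract}
\maketitle

\section{Introduction}

A countable theory with Skolem functions and an infinite linear order has $2^{\aleph_0}$ countable models. This was proved by Shelah \cite{Sh} in 1978. Such a theory also comes with an obvious way of turning a linear order $I$ into a model: take the Skolem hull of an increasing indiscernible sequence indexed by $I$. One therefore expects its countable models to be as hard to classify as countable linear orders. The purpose of this paper is to show that this is false.

We use the framework of Friedman and Stanley \cite{FS}. The models with domain $\omega$ of a countable theory $T$ form a standard Borel space, and $\cong_T$ denotes isomorphism on this space. An equivalence relation $E$ is \emph{Borel reducible} to $F$ if there is a Borel map $f$ with $x\mathrel{E}y\iff f(x)\mathrel{F}f(y)$. The theory $T$ is \emph{Borel complete} if isomorphism of countable structures, in any countable language, is Borel reducible to $\cong_T$. Linear orders are Borel complete, and the isomorphism relation of a Borel complete theory is not Borel \cite{FS}. Far below lies the Borel relation $=^+$, which holds between two sequences of reals when they have the same range.

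The problem, then, is whether ``$2^{\aleph_0}$ countable models'' can be replaced by ``Borel complete'' in Shelah's theorem. The natural examples all suggest that it can. Coskey and Kossak \cite{CK} used Gaifman's minimal types \cite{G} to prove that every completion of Peano arithmetic is Borel complete. Clemens, Coskey and Dworetzky \cite{CCD} did the same for set theory, and Rast and Sahota \cite{RS} for o-minimal theories with a nonsimple type. The closest general result that we know of is due to Clemens and Coskey \cite[Remark 9.15]{CC}. They observed that Theorems 1.2 and 2.1(2) of \cite{Sh}, where they apply, reduce isomorphism of scattered orders of each countable rank to $\cong_T$, so that $\cong_T$ is not Borel. Tanovi\'c \cite[Question 1]{T} asks the parallel question with a discrete order in place of Skolem functions; we do not address that question.

We shall see that Skolem functions and an order do not even imply that isomorphism is non-Borel. A theory has \emph{trivial algebraic closure} if every subset of every model is algebraically closed. Examples are the theories of an infinite set, of $(\mathbb Q,<)$, and of the random graph.

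\begin{thm}\label{main}
Let $S$ be a complete theory in a countable language, with infinite models and trivial algebraic closure. Then $S$ extends to a complete theory $T$ in a countable language such that:
\begin{enumerate}
\item[(a)] $T$ has definable Skolem functions and defines a linear order of the universe;
\item[(b)] two countable models of $T$ are isomorphic iff they realize the same types over $\varnothing$;
\item[(c)] $\cong_T$ is Borel bireducible with $=^+$.
\end{enumerate}
In particular, $\cong_T$ is Borel and $T$ is not Borel complete.
\end{thm}

The Skolem functions are definable without parameters, so they may be built into the language. The types realized in an Ehrenfeucht--Mostowski model do not depend on its infinite index order. Hence (b) has the following consequence.

\begin{cor}
In $T$, any two countably infinite indiscernible sequences with the same Ehrenfeucht--Mostowski type have isomorphic Skolem hulls, whatever their order types.
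\end{cor}

The idea is to arrange that two distinct tuples of the same type can be used to define the next move of a back-and-forth game. This requirement refers to itself, since the game is played in a language containing the functions that make the moves, as well as all Skolem functions. We control the circularity by placing all of these functions inside the algebraic closure of a strongly minimal set of Hrushovski's kind. Its dimension makes the recursion terminate, and its predimension makes the requirements sparse enough to be met together.

We build the strongly minimal set in the next section, and discuss its expansions in the third. The fourth section describes the requirements, and the fifth proves that they are consistent. Theorem~\ref{main} is proved in the sixth. In the last section we show, for contrast, that every expansion of $(\omega,<)$ has a Borel complete theory.

\section{A strongly minimal set}

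In this section we carry out Hrushovski's construction \cite{H} in a language suited to our purpose.

Fix a sequence $(m_\ell)_{\ell\in\omega}$ in which each natural number occurs infinitely often, and put $r_\ell=2m_\ell+\ell+1$. The language $L_0$ has a relation $R_\ell$ of arity $m_\ell+r_\ell$ for each $\ell$, and these relations will hold only of tuples with distinct entries. Thus only finitely many of them can hold within a set of a given size. A tuple $c=(\bar u,\bar z)\in R_\ell$, with $|\bar u|=m_\ell$, is a \emph{block} of \emph{kind} $\ell$ and \emph{weight} $r(c)=r_\ell$. We call $\bar u$ its \emph{stem} and the entries of $\bar z$ its \emph{leaves}. For finite $Z$ and arbitrary $X$, let
\[
\delta(Z/X)=|Z\setminus X|-\sum\{r(c): c\subseteq X\cup Z,\ c\not\subseteq X\},
\qquad \delta(Z)=\delta(Z/\varnothing).
\]
Directly from the definition, for finite $P$ we have
\begin{equation}\label{sub}
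\delta(P/Y)\leq\delta(P)-\delta(P\cap Y),
\end{equation}
with equality iff every block inside $P\cup Y$ lies in $P$ or in $Y$. A set $X$ is \emph{strong} in $M$, written $X\leq M$, if $\delta(Z/X)\geq0$ for all finite $Z\subseteq M$.

We use the following standard facts about structures with $\varnothing\leq M$; see \cite{H}, or \cite[Section 2]{EF} for weighted relations. The relation $\leq$ is transitive, and intersections of strong sets are strong. A finite set $X$ has a least strong superset, which is finite and has predimension $d(X)=\min\{\delta(Z):X\subseteq Z\}$. The function $d$ is the dimension of a pregeometry $\cl$. If $X\leq M$, then $d(Y/X)=\min\{\delta(Z/X):Y\subseteq Z\}$. If $F$ is closed and $Z\not\subseteq F$, then $\delta(Z/F)\geq1$. In particular, the leaves of a block lie in the closure of its stem.

\begin{prop}\label{D}
There is a countable saturated strongly minimal $L_0$-structure $D$ with $\varnothing\leq D$ and $\acl=\cl$, which has the following property. If $Z\leq D$ is finite, $\bar u$ is a tuple of $m_\ell$ distinct elements of $Z$, and $r_\ell>|Z|$, then $\bar u$ is the stem of a block of kind $\ell$ with no leaf in $Z$.
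\end{prop}

\begin{proof}
We follow Ziegler's presentation \cite{Z} of Hrushovski's argument. Call $(F,G)$ a \emph{basic pair} if $F$ and $G\neq\varnothing$ are disjoint finite sets, $\delta(G/F)=0<\delta(G'/F)$ whenever $\varnothing\neq G'\subsetneq G$, and each point of $F$ lies in a block inside $F\cup G$ that meets $G$. By \eqref{sub},
\begin{equation}\label{split}
\text{if $F\subseteq Y$ and $\varnothing\neq G\cap Y\neq G$, then $\delta(G/Y)<0$.}
\end{equation}
Let $\K$ be the class of structures $M$ with $\varnothing\leq M$ in which no basic pair $(F,G)$ has $|F|+2$ pairwise disjoint copies of $G$ over $F$. A \emph{step} over $M$ is an extension $M\cup G$ by a nonempty finite set with $\delta(G/M)=0<\delta(G'/M)$ whenever $\varnothing\neq G'\subsetneq G$. Its \emph{base} $F_0$ is the set of points of $M$ in blocks that meet $G$.

Suppose that $M\in\K$, and that the step $M\cup G$ fails to be in $\K$, as witnessed by copies $G_1,\dots,G_{|F|+2}$ over $F$. We claim that one of the following holds:
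\begin{enumerate}
\item[(i)] $F=F_0$, and $G$ is one of the $G_i$;
\item[(ii)] $F\subseteq F_0\cup G$, two of the $G_i$ lie in $G$, and all of them lie in $B\cup G$ whenever $F_0\subseteq B\leq M$.
\end{enumerate}
If $F\subseteq M$, then some $G_i$ is not inside $M$. By \eqref{split} it lies in $G$, and $\delta(G_i/M)\leq\delta(G_i/F)=0$ gives (i). Otherwise fix $w\in F\cap G$. Each $G_i$ meets a block inside $F\cup G_i$ containing $w$; these blocks are distinct and lie in $F_0\cup G$. Suppose that $p$ of the $G_i$ lie in $M$ and that $q$ of them meet both $M$ and $G$. Then $\delta(F/M)\leq|F|-p$, and adding the latter $q$ copies one at a time gives $0\leq|F|-p-q$ by \eqref{split}. So two of the $G_i$ lie in $G$, and consequently $F\subseteq F_0\cup G$. Each $G_i$ meets the strong set $B\cup G$, and so lies in it by \eqref{split}. This proves the claim.

Now let $B\leq M\in\K$ with $B$ finite, and let $B\cup G\in\K$ be a step over $B$. If the free amalgam $M\cup G$ is not in $\K$, then (i) holds and some $G_i\subseteq M$ is not inside $B$. By \eqref{split} it is disjoint from $B$, and since $\delta(G_i/B)\geq0$, it gives a strong embedding of $B\cup G$ into $M$ over $B$. Every strong extension of finite structures is a chain of steps and additions of a point lying in no block. So the finite members of $\K$ amalgamate, and there is a countable $D\in\K$ which is \emph{rich}: whenever $B\leq D$ and $B\leq Y\in\K$ with $Y$ finite, $Y$ embeds strongly into $D$ over $B$.

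No step over $D$ is in $\K$, since richness would then give infinitely many disjoint copies of it. The witnesses in (i) and (ii) have size bounded in terms of $|F_0\cup G|$, so this property is first-order, as is membership in $\K$. Any $D'\succ D$ therefore has both properties. It also has infinite dimension, so by the previous paragraph it is rich. Hence isomorphisms between finite strong subsets of $D'$ are elementary, and for finite $B\leq D'$ all points outside $\cl(B)$ have the same type over $B$.

On the other hand, $\cl(X)$ is algebraic over $X$. Indeed, the least strong superset of $X$ is unique, and each point of $\cl(X)$ is reached from it by steps. The conjugates of a step are pairwise equal or disjoint by \eqref{split}, so there are finitely many. Thus $D$ is strongly minimal with $\acl=\cl$, and it is saturated because it has infinite dimension.

Finally, adding to $Z$ one block of kind $\ell$ with stem $\bar u$ and new leaves is a step. Here (i) fails because $Z$ has no block of kind $\ell$, and (ii) fails because two disjoint copies inside $G$ would require two new blocks. So the step is in $\K$, and richness applies.
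\end{proof}

From now on $\acl$ and $\tp$ refer to the $L_0$-structure $D$. Two consequences of \eqref{sub} will be used repeatedly.

\begin{lem}\label{count}
Let $M$ be an $L_0$-structure with $\varnothing\leq M$.
\begin{enumerate}
\item[(a)] Suppose that $P\leq D$ is finite, $Z\subseteq P\subseteq\acl(Z)$, and $f$ is an isomorphism of $P$ onto a substructure of $M$. If $fZ\subseteq Y\subseteq M$, then $\delta(fP/Y)\leq0$. If moreover $Y$ is closed, then $fP\subseteq Y$.
\item[(b)] Suppose that $F$ is closed in $M$ and $\delta(P)-\delta(P\cap F)=1$. Then $F\cup P\leq M$, and every block inside $F\cup P$ lies in $F$ or in $P$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that $\delta(P)=d(Z)\leq\delta(f^{-1}Y)$. For (b), we have $1\leq\delta(P/F)\leq1$, so equality holds in \eqref{sub}. Also $\delta(Z/F\cup P)=\delta(Z\cup P/F)-1\geq0$ for all finite $Z$.
\end{proof}

\section{Decorations}

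The models of $T$ will be expansions of closed subsets of $D$ by relations. In this section we fix the new language and single out the formulas whose truth is determined locally.

We may assume that $S$ is relational and eliminates quantifiers. Let $L_1$ consist of the language of $S$, a new symbol $<$, and countably infinitely many new predicates of each positive arity, called \emph{colors}. A \emph{decoration} of a set $X$ is an $L_1$-structure on $X$ in which $<$ is a linear order and whose reduct to the language of $S$ embeds in a model of $S$. The colors are arbitrary. Trivial algebraic closure and quantifier elimination give the following.
\begin{enumerate}
\item[(A1)] Decorations of $X$ and $Y$ that agree on $X\cap Y$ have a common extension to $X\cup Y$. Every decoration extends to every larger set.
\item[(A2)] If $X\subseteq Y$ are finite and $\psi$ is a quantifier-free $L_1$-statement about $Y$, then there is a quantifier-free statement about $X$ which holds of a decoration iff it extends to a decoration of $Y$ satisfying $\psi$.
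\end{enumerate}
The decorations of $D$ form a compact space, in which quantifier-free statements define clopen sets.

The \emph{local formulas} are generated from the $L_0$-formulas and the atomic $L_1$-formulas by connectives and by quantifiers $\exists\bar w\,(\eta(\bar x,\bar w)\wedge\cdots)$, where $\eta$ is an $L_0$-formula with finitely many solutions $\bar w$ for each $\bar x$. A decoration $\sigma$ of $X\subseteq D$ \emph{forces} $\varphi(\bar a)$ if $(D,\tau)\models\varphi(\bar a)$ for every decoration $\tau$ of $D$ extending $\sigma$. The set $X$ \emph{decides} $\varphi(\bar a)$ if each decoration of $X$ forces either $\varphi(\bar a)$ or its negation. We regard finite sets as tuples when convenient.

\begin{lem}\label{local}
Let $\varphi$ be local and let $\bar a$ be a tuple from $D$.
\begin{enumerate}
\item[(a)] There is a quantifier-free $L_1$-statement about a finite subset of $\acl(\bar a)$ which is equivalent to $\varphi(\bar a)$ in all decorations of $D$.
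\item[(b)] If $X$ and $Y$ decide $\varphi(\bar a)$, then so does $X\cap Y$.
\item[(c)] If $X\supseteq\bar a$ is finite, there is $\theta\in\tp(X)$ such that every $f\colon X\to D$ satisfying $\theta$ is injective and \emph{transfers forcing}: if a decoration $\sigma$ of $X$ forces $\varphi(\bar a)$, then $f\sigma$ forces $\varphi(f\bar a)$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $\varphi$ there are a tuple $\bar b$ from $\acl(\bar a)$, a formula $\theta'\in\tp(\bar a\bar b)$, and a quantifier-free $L_1$-formula $\psi$ such that
\[
\theta'(\bar x,\bar w)\rightarrow(\varphi(\bar x)\leftrightarrow\psi(\bar x,\bar w))
\]
holds in all decorations of $D$. At a quantifier, put all solutions of $\eta$ into $\bar b$ and let $\theta'$ say that these are exactly the solutions. This proves (a).

For (c), let $\theta$ say that $f$ extends injectively to $X\cup\bar b$ with $\theta'(f\bar a,f\bar b)$. Given $\tau\supseteq f\sigma$, pull $\tau$ back to $X\cup\bar b$ and extend it to $D$. The result extends $\sigma$, so it satisfies $\psi(\bar a,\bar b)$. Hence $\tau$ satisfies $\varphi(f\bar a)$.

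For (b), if $\tau$ and $\tau'$ agree on $X\cap Y$, then by (A1) some decoration of $D$ agrees with $\tau$ on $X$ and with $\tau'$ on $Y$.
\end{proof}

\section{Rules}

The axioms of $T$ will be given by a sequence of rules, each asking that some leaf of a block satisfy a local formula. \emph{Skolem rules} will provide Skolem functions, and \emph{twin rules} will provide back-and-forth moves. In this section we describe their form and show that the dependence among them is well-founded.

Rule $k$ has the following data:
\begin{itemize}
\item a kind $\ell_k$, and a list of positions that selects a tuple $\bar a(c)$ from the stem of each block $c$ of this kind;
\item a tuple $\bar a_k$ of the same length, a point $e_k\notin\acl(\bar a_k)$, and a local formula $\varphi_k(\bar x,z)$;
\item a finite set $P_k\leq D$ with $\bar a_ke_k\subseteq P_k\subseteq\acl(\bar a_ke_k)$, and a formula $\theta_k\in\tp(P_k)$.
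\end{itemize}
A twin rule has in addition two different lists of positions of equal length, which together cover the stem and select tuples $\bar v(c)\neq\bar v'(c)$ from it. It also has a finite set $\Q_k$ of colors of that arity.

Put $C_k=P_k\cap\acl(\bar a_k)$. Then $C_k\leq D$, $\delta(C_k)=d(\bar a_k)$, and $\delta(P_k)=d(\bar a_k)+1$. A \emph{$k$-copy} is a map $f\colon P_k\to D$ satisfying $\theta_k$. A block $c$ is \emph{$k$-active} if it has kind $\ell_k$ and, for each of its leaves $z$, some $k$-copy sends $\bar a_ke_k$ to $\bar a(c)z$. For a twin rule we also require that
\begin{equation}\label{gap}
\text{no set $Z\supseteq c$ satisfies both }|Z|\leq2^k\max_{i\leq k}|P_i|\text{ and }\delta(Z)\leq\delta(P_k).
\end{equation}
Being $k$-active is $L_0$-definable. The rule itself is the following local formula $\rho_k(c)$, where the clause in brackets is present only for twin rules:
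\begin{quote}
if $c$ is $k$-active [and $\bar v(c)$, $\bar v'(c)$ have the same colors from $\Q_k$], then $\varphi_k(\bar a(c),z)$ holds for some leaf $z$ of $c$.
\end{quote}
Write $\rho_{<k}(c)$ for $\bigwedge_{i<k}\rho_i(c)$.

A decoration of $X$ is \emph{$k$-valid} if it forces $\rho_{<k}(c)$ for every block $c\subseteq X$. A set $X$ is \emph{$k$-complete} if it is strong and decides $\rho_{<k}(c)$ for every block $c\subseteq X$. Closed sets are $k$-complete, and the restriction of a $k$-valid decoration to a $k$-complete set is $k$-valid. A local formula $\varphi(\bar x,z)$ is \emph{$k$-attainable over} $\bar a$ if every $k$-valid decoration of $\acl(\bar a)$ extends to a $k$-valid decoration of $D$ satisfying $\varphi(\bar a,e)$, where $e\notin\acl(\bar a)$. The choice of $e$ does not matter, since automorphisms of $D$ preserve $k$-validity.

The rules are required to satisfy the following conditions.
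\begin{enumerate}
\item[(R1)] $\varphi_k$ is $k$-attainable over $\bar a_k$.
\item[(R2)] $P_k$ is $k$-complete and decides $\varphi_k(\bar a_k,e_k)$.
\item[(R3)] Every $k$-copy is an $L_0$-isomorphism onto its image. It transfers forcing of $\varphi_k(\bar a_k,e_k)$, of $\rho_{<k}(c)$ for $c\subseteq P_k$, and of their negations. Its restriction to $C_k$ transfers forcing of $\neg\rho_{<k}(c)$ for $c\subseteq C_k$.
\item[(R4)] For a Skolem rule, no $P_i$ with $i\leq k$ contains a block of kind $\ell_k$.
\item[(R5)] For a twin rule, the colors in $\Q_k$ occur neither in $\varphi_k$ nor in any $\rho_i$ with $i<k$. If $n$ is their arity, then $2^{|\Q_k|}\geq|P_i|^n$ for all $i\leq k$.
\item[(R6)] If $i<k$ and $\ell_i=\ell_k$, then the two rules select the same tuple $\bar a(c)$, and $\varphi_k$ implies $\varphi_i$.
\end{enumerate}

In the rest of this section and in the next, we assume only that the rules $i<k$ have been given and satisfy these conditions. For each $j<k$, each $j$-active block $c$ and each leaf $z$ of $c$, fix a $j$-copy $f_{j,c,z}$ sending $\bar a_je_j$ to $\bar a(c)z$. Let $\supp(c)$ be the union of $c$ and the images of all these copies attached to $c$. By (R2) and (R3), $\supp(c)$ decides $\rho_{<k}(c)$. We draw an arrow $c\to_jc'$ if the block $c'$ lies in the image of some $f_{j,c,z}$.

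\begin{lem}\label{paths}
For $j\leq k$, a path whose arrows have labels less than $j$ has fewer than $2^j$ arrows. Hence there are no cycles, and only finitely many blocks can be reached from a given one.
\end{lem}

\begin{proof}
This is clear for $j=0$. Assuming it for $j<k$, it suffices to show that a path with labels at most $j$ uses the label $j$ at most once. If not, there is a path $c_0\to_jc_1\to\cdots\to c_t$ whose remaining labels are less than $j$, and in which $c_t$ is $j$-active. Then $1\leq t\leq2^j$. For a Skolem rule this contradicts (R4). For a twin rule, let $Z$ be the union of the images of the $t$ copies which give the arrows. The first image has predimension $\delta(P_j)$, and by Lemma~\ref{count}(a), adding the others in order does not increase it. Since $c_t\subseteq Z$, this contradicts \eqref{gap}.
\end{proof}

\begin{lem}\label{complete}
Every finite set $X$ lies in a finite $k$-complete subset of $\acl(X)$.
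\end{lem}

\begin{proof}
We may assume that $X\leq D$. Consider the finitely many blocks reachable from blocks inside $X$, including those blocks themselves. Add to $X$, one at a time, the images of the copies attached to them, treating a block only after it is inside the current set $Y$. By Lemma~\ref{count}(a), each image has predimension at most $0$ over $Y$. Since $Y$ is strong, the value is exactly $0$. So the enlarged set is strong, it lies in $\acl(X)$, and equality holds in \eqref{sub}. It follows that every block inside the final set is one of the reachable blocks, and its support has been added.
\end{proof}

\section{Extending valid decorations}

This section contains the heart of the argument.

\begin{thm}\label{ext}
If $X\leq D$, then every $k$-valid decoration of $X$ extends to a $k$-valid decoration of $D$.
\end{thm}

The proof is by induction on $k$, the case $k=0$ being (A1). So assume the theorem for all $i<k$. We first show how to satisfy a rule at a single leaf, if we are free to decorate the new points around it.

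\begin{lem}\label{plant}
Let $i<k$, let $f$ be an $i$-copy, and let $\tau$ be a decoration of $D$ satisfying $\rho_{<i}(b)$ for all blocks $b\subseteq fC_i$. Then the restriction of $\tau$ to $fC_i$ extends to a decoration of $fP_i$ which forces $\varphi_i(f\bar a_i,fe_i)$, and forces $\rho_{<k}(b)$ for every block $b\subseteq fP_i$ not inside $fC_i$.
\end{lem}

\begin{proof}
By Lemma~\ref{local}(b), $C_i$ is $i$-complete. So by (R3), the pullback of $\tau$ to $C_i$ is $i$-valid. By the theorem for $i$, it extends to an $i$-valid decoration of $\acl(\bar a_i)$. By (R1), this extends to an $i$-valid decoration of $D$ satisfying $\varphi_i(\bar a_i,e_i)$. Restrict to $P_i$ and apply $f$. By (R2) and (R3), the resulting decoration of $fP_i$ is $i$-valid and forces $\varphi_i(f\bar a_i,fe_i)$.

It remains to deal with the rules $j$ with $i\leq j<k$. By (R4), the Skolem rules among them say nothing about blocks in $fP_i$. For each twin rule $j$ among them, redefine the colors from $\Q_j$ on the tuples from $fP_i$ that are not inside $fC_i$. Give each such tuple a set of colors shared by no other tuple from $fP_i$. By (R5) this is possible, the sets $\Q_j$ are disjoint, and the formulas already forced do not mention these colors.

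Now let $b\subseteq fP_i$ be a block of kind $\ell_j$ not inside $fC_i$. Leaves are algebraic over stems and $C_i=P_i\cap\acl(\bar a_i)$, so the stem of $b$ is not inside $fC_i$. Thus one of $\bar v(b)$, $\bar v'(b)$ has been recolored, the two have different colors, and $\rho_j(b)$ is forced.
\end{proof}

The next argument uses the predimension to find a leaf where we have this freedom.

\begin{proof}[Proof of Theorem~\ref{ext}]
For a set $\B$ of blocks, call $X$ \emph{$\B$-strong} if $\delta(Z/X)\geq0$ for all finite $Z$ when only blocks from $\B$ are counted.

\begin{claim}
Let $\sigma$ be a decoration of a set $X\subseteq D$, and let $\B$ be a finite set of blocks, none inside $X$. Suppose that
\begin{enumerate}
\item[(i)] $X$ is $\B$-strong;
\item[(ii)] if $b\in\B$ and $b\to b'$, then either $b'\in\B$, or $b'\subseteq X$ and $\sigma$ forces $\rho_{<k}(b')$.
\end{enumerate}
Then $\sigma$ extends to a decoration of $D$ satisfying $\rho_{<k}(b)$ for all $b\in\B$.
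\end{claim}

In the situation of the theorem, Lemma~\ref{paths} shows that every finite set of blocks not inside $X$ is contained in such a $\B$. So the theorem follows from the claim by compactness.

We prove the claim by induction on $|\B|$, the empty case being (A1). Let $\M$ be the set of blocks in $\B$ that receive no arrow from $\B$. It is nonempty by Lemma~\ref{paths}. If some block in $\M$ is not $j$-active for any $j<k$, we can simply remove it from $\B$. So assume that there is no such block.

\smallskip\noindent\emph{Finding a free leaf.}
Let $D^-$ be obtained from $D$ by deleting all blocks except those in $\B\setminus\M$ and those inside $X$. Write $\delta^-$, $d^-$ and $\cl^-$ for the notions computed in $D^-$. By (i), $X\leq D^-$. Let $r$ be the total weight of $\M$, let $Y$ be the union of its blocks, and let $U$ be the union of their stems. By (i) again, $\delta^-(Z/X)\geq r$ for every finite $Z\supseteq Y$. Hence $d^-(Y/X)\geq r$. Since $|U|<r/2$, the leaves of the blocks in $\M$ have dimension greater than $r/2$ over
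\[
F_0=\cl^-(X\cup U).
\]

There are exactly $r$ pairs $(c,z)$ in which $c\in\M$ and $z$ is a leaf of $c$. For each of them put $F_{c,z}=\cl^-(F_0\cup\{z\})$. Among these sets, more than $r/2$ distinct ones are different from $F_0$. So there is a pair $(c,z)$ such that $F=F_{c,z}$ is different from $F_0$ and from $F_{c',z'}$ for every other pair $(c',z')$. Fix this pair and put $G=F\setminus F_0$. By exchange, $F_{c',z'}\cap G=\varnothing$ for every other pair.

\smallskip\noindent\emph{Locating the supports.}
Let $f$ be a $j$-copy attached to a block in $\B$. By (ii) and the definition of $\M$, no block in its image has been deleted. So Lemma~\ref{count}(a) applies to $f$ in $D^-$. Since $P_j\subseteq\acl(\bar a_jw)$ for every $w\in P_j\setminus C_j$, we obtain the following.
\begin{enumerate}
\item[$(*)$] A closed subset of $D^-$ that contains $f\bar a_j$ contains $fC_j$. If it also meets $f(P_j\setminus C_j)$, then it contains $fP_j$.
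\end{enumerate}
Thus the copies attached to a pair $(c',z')$ have their images in $F_{c',z'}$, and a closed set containing a block $b\in\B$ contains $\supp(b)$. Each $b\in\B\setminus\M$ is reached from $\M$ by a path within $\B$, and therefore lies in some $F_{c',z'}$.

Let $\B_1$ be the set of blocks in $\B\setminus\M$ that meet $G$. They all lie in $F$. Let $\B_0=\B\setminus(\B_1\cup\{c\})$. Then
\[
\supp(b)\cap G=\varnothing\quad\text{for all }b\in\B_0.
\]
Indeed, if $b\in\M\setminus\{c\}$, then $\supp(b)$ is covered by the sets $F_{b,z'}$. Any other $b\in\B_0$ lies either in $F_0$ or in some $F_{c',z'}$ with $(c',z')\neq(c,z)$, and so does its support.

\smallskip\noindent\emph{Decorating outside $G$.}
An arrow from $\B_0$ cannot lead to $c$ or to a block in $\B_1$. So the induction hypothesis applies to $X$, $\sigma$ and $\B_0$, and gives a decoration $\tau$ of $D$. Let $\sigma_1$ be its restriction to $X_1=D\setminus G$. Then $\sigma_1$ extends $\sigma$ and forces $\rho_{<k}(b)$ for all $b\in\B_0$.

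\smallskip\noindent\emph{Decorating at the free leaf.}
Let $i<k$ be greatest such that $c$ is $i$-active, and let $f=f_{i,c,z}$. Since $z\notin F_0$, $(*)$ gives
\[
fC_i\subseteq F_0\quad\text{and}\quad f(P_i\setminus C_i)\subseteq G.
\]
Every block inside $fC_i$ receives an arrow from $c$ and misses $G$. By (ii), either it is in $\B_0$ or $\sigma$ forces its rules. So Lemma~\ref{plant} applies to $f$ and $\tau$. Use (A1) to combine the decoration of $fP_i$ that it provides with $\sigma_1$. This gives a decoration $\sigma_2$ of $X_2=X_1\cup fP_i$. By (R6) and the choice of $i$, $\sigma_2$ forces $\rho_{<k}(c)$.

\smallskip\noindent\emph{Decorating the rest of $G$.}
We have $X_2\cap F=F_0\cup fP_i$. By Lemma~\ref{count}(b), this set is strong in $D^-$, and every block of $\B_1$ inside it lies in $fP_i$. Such a block $b$ is not inside $fC_i$, so $\sigma_2$ forces $\rho_{<k}(b)$.

Let $\B_2$ consist of the remaining blocks of $\B_1$. They lie in $F$, and $X_2\cap F\leq D^-$, so $X_2$ is $\B_2$-strong. Every block in $\B\setminus\B_2$ lies in $X_2$ and has its rules forced by $\sigma_2$. Hence (ii) holds for $X_2$, $\sigma_2$ and $\B_2$. Since $c\notin\B_2$, a second application of the induction hypothesis finishes the proof.
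\end{proof}

\begin{cor}\label{persist}
For $i<k$, the formula $\varphi_i$ is $k$-attainable over $\bar a_i$.
\end{cor}

\begin{proof}
Let $\sigma$ be a $k$-valid decoration of $A=\acl(\bar a_i)$. Apply Lemma~\ref{plant} to the identity map and any extension of $\sigma$ to $D$, and combine the result with $\sigma$. By Lemma~\ref{count}(b), we get a $k$-valid decoration of the strong set $A\cup P_i$. It forces $\varphi_i(\bar a_i,e_i)$, and Theorem~\ref{ext} extends it to $D$.
\end{proof}

\begin{cor}\label{test}
Let $\alpha(\bar x,z)$ be local and let $e\notin A=\acl(\bar a)$. There is a local formula $\gamma(\bar x)$ such that a $k$-valid decoration of $A$ forces $\gamma(\bar a)$ iff it extends to a $k$-valid decoration of $D$ satisfying $\alpha(\bar a,e)$.
\end{cor}

\begin{proof}
Choose a finite $k$-complete set $P$ deciding $\alpha(\bar a,e)$, with $\bar ae\subseteq P\subseteq\acl(\bar ae)$, and put $C=P\cap A$. By Lemma~\ref{local}(a) and (A2), there is a quantifier-free $\psi$ such that a decoration of $C$ satisfies $\psi(C)$ iff it extends to a $k$-valid decoration of $P$ forcing $\alpha(\bar a,e)$. By (A1), Lemma~\ref{count}(b) and Theorem~\ref{ext}, a $k$-valid decoration of $A$ has the required extension to $D$ iff it satisfies $\psi(C)$.

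Having such an extension is invariant under automorphisms of $D$ fixing $\bar ae$, and these act transitively on the realizations of $\tp(C/\bar a)$. So in a $k$-valid decoration, $\psi$ has the same truth value on all of these realizations. Let $\eta(\bar a,\bar w)$ isolate $\tp(C/\bar a)$, where $\eta$ has finitely many solutions for each $\bar x$. Take $\gamma$ to be $\exists\bar w\,(\eta(\bar x,\bar w)\wedge\psi(\bar w))$.
\end{proof}

\section{The theory and its countable models}

We now choose the rules and prove Theorem~\ref{main}. There are two countable lists of tasks.

A \emph{Skolem task} consists of a tuple $\bar a$ of distinct elements of $D$ and a local formula $\alpha(\bar x,z)$.

A \emph{twin task} consists of tuples $\bar b,\bar b'$ of equal length, a point $p$, and tuples $\bar v\neq\bar v'$ of equal length, all from $D$. Let $\bar a$ list the entries of $\bar bp\bar b'$, and let $\bar u$ list those of $\bar v\bar v'$, without repetitions. We require that
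\[
\bar a\subseteq\bar u\quad\text{and}\quad d(\bar u)\geq d(\bar a)+2.
\]
For such a task, fix local formulas $\alpha_j(\bar x,z)$ such that $\alpha_j(\bar a,z)$, for $j\in\omega$, runs through all the formulas $\beta(\bar b,p)\leftrightarrow\beta(\bar b',z)$ with $\beta$ local.

For each task fix a point $e\notin\acl(\bar a)$. Arrange the stages so that each Skolem task is visited once and each twin task infinitely often. Suppose that the rules $i<k$ have been chosen, and let $\bar a_k=\bar a$ and $e_k=e$ come from the task visited at stage $k$. If this is visit number $j$ to a twin task, let $\alpha=\alpha_j$. Let $\varphi^-$ be the formula $\varphi_i$ chosen at the previous visit to the task, or a true formula if there was none. Let $\gamma_k$ be given by Corollary~\ref{test} for $\varphi^-\wedge\alpha$, and set
\[
\varphi_k=\varphi^-\wedge(\gamma_k\rightarrow\alpha).
\]
Then (R1) holds. Over a decoration in which $\gamma_k(\bar a)$ is true this is the definition of $\gamma_k$, and otherwise it follows from Corollary~\ref{persist} or Theorem~\ref{ext}. Lemmas~\ref{local} and~\ref{complete} give $P_k$ and $\theta_k$ satisfying (R2) and (R3). We next choose $\ell_k$, together with a $k$-active block $c_k$ such that $\bar a(c_k)=\bar a$.

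For a Skolem task, consider the set of $z$ such that some $k$-copy sends $\bar ae$ to $\bar az$. It is definable over $\bar a$ and contains $e$, so it is cofinite. Let $Z\leq D$ be a finite set containing its complement and $\bar a$. Choose an unused kind $\ell_k$ with $m_{\ell_k}=|\bar a|$ and with $r_{\ell_k}$ greater than $|Z|$ and all $|P_i|$ for $i\leq k$. Then (R4) holds. Let $\bar a(c)$ be the whole stem. Proposition~\ref{D} gives a $k$-active block $c_k$ with stem $\bar a$.

At the first visit to a twin task, take a finite $Z\leq D$ containing $\bar u$, and an unused kind $\ell_k$ with $m_{\ell_k}=|\bar u|$ and $r_{\ell_k}>|Z|$. Let $c_k=(\bar u,\bar z)$ be given by Proposition~\ref{D}, and use the positions of $\bar a$, $\bar v$ and $\bar v'$ in $\bar u$. Keep the same kind, block and positions at all later visits, so that (R6) holds. At each visit choose $\Q_k$ to satisfy (R5).

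We check that this block is $k$-active at each visit. The set $Y=Z\cup\bar z$ is strong, and $c_k$ is its only block not inside $Z$. Let $A=\acl(\bar a)$. Both $Y\cap A$ and $Z\cap A$ are strong and have predimension $d(\bar a)$. Since $c_k\not\subseteq A$, they contain the same blocks, and so they are equal. Thus no leaf of $c_k$ is in $A$, and automorphisms of $D$ supply the required $k$-copies. Condition \eqref{gap} holds because $d(\bar u)>d(\bar a)+1=\delta(P_k)$.

This completes the choice of the rules. Call a decoration \emph{valid} if it is $k$-valid for all $k$. By Theorem~\ref{ext} and compactness, a valid decoration of a strong set extends to a valid decoration of $D$. In particular, starting from $\varnothing$, valid decorations of $D$ exist. Let $T_0$ consist of $\Th(D)$, the axioms for decorations, and the sentences saying that all blocks satisfy all rules. Let $T$ be any completion of $T_0$.

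Every countable model of $T_0$ has a countable elementary extension of infinite dimension. So it may be regarded as an elementary substructure of some $(D,\tau)$ with $\tau$ valid.

\begin{prop}\label{skolem}
Modulo $T_0$, every formula is equivalent to a local one. The theory $T$ has definable Skolem functions, contains $S$, and has uncountably many types.
\end{prop}

\begin{proof}
Let $\tau$ be valid and let $\alpha$ be local. We first show that if $\alpha(\bar a,z)$ has a solution in $(D,\tau)$, then it has one in $\acl(\bar a)$. We may assume that $\bar a$ has distinct entries and that the given solution is outside $\acl(\bar a)$. Let $k$ be the stage of the Skolem task $(\bar a,\alpha)$. Moving the solution to $e_k$ by an automorphism of $D$ over $\acl(\bar a)$, we see that $\tau$ satisfies $\gamma_k(\bar a)$. So by rule $k$, some leaf of $c_k$ is a solution.

By compactness, there is an $L_0$-formula $\eta(\bar x,z)$, with finitely many solutions for each $\bar x$, such that
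\[
T_0\vdash\exists z\,\alpha(\bar x,z)\leftrightarrow\exists z\,(\eta(\bar x,z)\wedge\alpha(\bar x,z)).
\]
It follows by induction that every formula is equivalent to a local one. The $<$-least solution of $\eta\wedge\alpha$ defines a Skolem function for $\alpha$.

Now let $(D,\tau)\models T$, let $A=\acl(\bar a)$, and let $e\notin A$. The set $A\cup\{e\}$ is strong and has no blocks other than those of $A$. So every decoration of $A\cup\{e\}$ that agrees with $\tau$ on $A$ extends to a valid decoration $\tau'$ of $D$. Since $A$ decides all local sentences, $(D,\tau')\models T$. The unary colors of $e$ are arbitrary, so $T$ has uncountably many types.

By (A1), we may also let $e$ realize any prescribed nonalgebraic type of $S$ over $\bar a$. By the first paragraph, each quantifier-free formula in that type has a solution in $A$. The Tarski--Vaught test now shows that $(D,\tau)\models S$.
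\end{proof}

We write $\equiv$ for equality of types in the sense of $T$. A tuple $\bar v$ in a model $M$ is \emph{twinned} if there is $\bar v'\neq\bar v$ in $M$ with $\bar v'\equiv\bar v$.

\begin{lem}\label{hom}
Let $M\models T$ be countable and of infinite dimension, and suppose that every tuple in $M$ extends to a twinned tuple. Then $M$ is homogeneous.
\end{lem}

\begin{proof}
Let $M\prec(D,\tau)$, and let $\bar b\equiv\bar b'$ and $p$ be in $M$. We need $z\in M$ with $\bar bp\equiv\bar b'z$. This is clear if $p$ is definable over $\bar b$. Otherwise its type over $\bar b$ is nonalgebraic, because $M$ is linearly ordered.

Let $\bar a$ list the entries of $\bar bp\bar b'$. Extend $\bar a$ by two points of $M$ independent over it, and then to a tuple $\bar v$ with a twin $\bar v'$. These data form a twin task. The conjugate over $\bar b'$ of the type of $p$ over $\bar b$ has a realization outside $\acl(\bar a)$ in a countable elementary extension of $(D,\tau)$. Identify the $L_0$-reduct of this extension with $D$ over $\acl(\bar a)$, sending the realization to the point $e$ of the task. We obtain a valid decoration $\tau'$ which agrees with $\tau$ on $\acl(\bar a)$ and satisfies every $\alpha_j(\bar a,e)$.

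At each stage $k$ belonging to this task, $\tau'$ satisfies $(\varphi^-\wedge\alpha)(\bar a,e)$. Hence $\tau$ satisfies $\gamma_k(\bar a)$. So if $k$ is the stage of visit number $j$, then in $(D,\tau)$ the formula $\varphi_k(\bar a,z)$ implies $\alpha_0(\bar a,z),\dots,\alpha_j(\bar a,z)$. Since $\bar v$ and $\bar v'$ have the same colors, rule $k$ says that some leaf of $c_k$ satisfies these formulas.

The block is the same at every visit, and it has finitely many leaves. So a single leaf $z$ satisfies all the $\alpha_j(\bar a,z)$. It lies in $\acl(\bar v\bar v')\subseteq M$, and $\bar bp\equiv\bar b'z$ by Proposition~\ref{skolem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) follows from Proposition~\ref{skolem}. For (b), let $M$ and $N$ be countable models realizing the same types. They have the same dimension. If it is finite, then $M$ is the definable closure of a finite tuple, so it embeds elementarily into $N$. The image is closed and has full dimension, so it is all of $N$.

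Suppose next that $M$ has a tuple $\bar a$ none of whose extensions, including $\bar a$ itself, is twinned. Let $\bar a'\equiv\bar a$ be in $N$. If an extension of $\bar a'$ had a twin, then realizing the type of this pair in $M$ would give a twinned extension of $\bar a$, because $\bar a$ is the only realization of its type in $M$. So no extension of $\bar a'$ is twinned. Hence for each tuple $\bar b$ in $M$ there is a unique $\bar b'$ in $N$ with $\bar a\bar b\equiv\bar a'\bar b'$, and conversely. This correspondence is an isomorphism. The same argument applies with $M$ and $N$ interchanged.

In the remaining case, both models are homogeneous by Lemma~\ref{hom}. Countable homogeneous models that realize the same types are isomorphic, so (b) is proved.

By (b), sending a model to the sequence of types of its finite tuples is a Borel reduction of $\cong_T$ to $=^+$. Conversely, Marker \cite{M} proved that $=^+$ is Borel reducible to $\cong_T$ whenever $T$ is a countable theory with uncountably many types. This gives (c).
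\end{proof}

\section{Expansions of $(\omega,<)$}

The prime model of $T$ cannot have order type $\omega$, because in that case the expected argument does work. We include the short proof for comparison. It combines a definable end extension type, as in \cite{Sh}, with Gaifman's analysis of gaps \cite{G}, which was used in the same way for arithmetic in \cite{CK}.

\begin{prop}
The theory of any structure $N=(\omega,<,\dots)$ in a countable language is Borel complete.
\end{prop}

\begin{proof}
Least witnesses give Skolem functions. Let $X\subseteq\omega$ be infinite and definable, and let $\varphi(x,\bar y)$ be a formula. Order the tuples $\bar b$ by their largest entry and then lexicographically. For each $n$, partition $X$ according to the truth values of the formulas $\varphi(x,\bar b)$ with $\max\bar b<n$. Let $K_n$ be the infinite class whose sequence of truth values is lexicographically least. The sets $K_n$ are decreasing and uniformly definable. So $\{\min(K_n\setminus[0,n]):n\in\omega\}$ is an infinite definable subset of $X$ on which each $\varphi(x,\bar b)$ is eventually constant.

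Treating all formulas in turn, we obtain definable sets $X_0\supseteq X_1\supseteq\cdots$. Over any $M\models\Th(N)$, the formulas that hold on a tail of some $X_n$ form a complete type $q|M$, and $q$ is definable without parameters. For a countable linear order $I$, let $M(I)$ be the Skolem hull of a sequence $(a_i)_{i\in I}$ in which each term realizes $q$ over the earlier ones. The map $I\mapsto M(I)$ is Borel and preserves isomorphism.

Write $x\preceq y$ if $x\leq g(y)$ for some function $g$ definable without parameters. We may take $g$ to be increasing, so this is a linear preorder. Its classes are the \emph{gaps}. Let $a$ realize $q|M$, and consider $w=t(a,\bar b)$ with $\bar b\in M$ and $t$ a Skolem term. If $w$ is below an element of $M$, then for large $n$ the function $t(\cdot,\bar b)$ is bounded on a tail of $X_n$. By the pigeonhole principle it takes some value unboundedly often on $X_n$, and hence on a tail. So $w\in M$.

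Otherwise $w>M$, and $w\preceq a$ by way of the function $x\mapsto\max\{t(x,\bar y):\max\bar y\leq x\}$. For large $n$, the set $\{x\in X_n:t(x,\bar b)\leq v\}$ is bounded for every $v$. Let $h(v)$ be the least common upper bound of those sets $\{x\in X_n:t(x,\bar y)\leq v\}$, with $\max\bar y\leq v$, that are bounded. Then $a\leq h(w)$. So adjoining $a$ to $M$ adds exactly one gap, which lies above $M$.

Applying this to the finite suborders of $I$, we see that the gaps of $M(I)$ have order type $1+I$. Hence $I\mapsto M(I)$ is a Borel reduction.
\end{proof}

\end{document}
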